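\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asu}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\MR}{\mathcal{MR}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
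\newcommand{\rW}{\mathrm{W}}
\newcommand{\Ls}{\rL^q_{\overline{\sigma}}}
\newcommand{\Bs}{\rB^s_{qp}}
\newcommand{\bc}{\mathrm{b.c.}}
\newcommand{\atm}{\mathrm{atm}}
\newcommand{\ocn}{\mathrm{ocn}}
\newcommand{\ice}{\mathrm{ice}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\va}{v_{\atm}}
\newcommand{\vo}{v_{\ocn}}
\newcommand{\vi}{v_{\ice}}
\newcommand{\Oa}{\Omega_{\atm}}
\newcommand{\Oo}{\Omega_{\ocn}}
\newcommand{\nH}{\nabla_{\rH}}
\newcommand{\DeltaH}{\Delta_{\rH}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\newcommand{\AH}{\mathrm{A}^{\rH}}
\newcommand{\Sh}{S_{\mathrm h}}
\newcommand{\Sa}{S_{\mathrm a}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hra}{\hookrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Well-Posedness of an Atmosphere-Sea Ice-Ocean Model]{A Short Proof of Strong Well-Posedness for a Coupled Atmosphere-Sea Ice-Ocean Model}
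\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binz, Brandt and Hieber proved that the primitive equations of atmosphere and ocean, coupled through a layer of Hibler's viscous-plastic sea ice, have unique strong solutions, locally in time for large data and globally near constant states.
This article gives short proofs of both theorems under the original hypotheses.
The shear stress of the ocean is bounded on the space of initial data, so it can be moved into the nonlinearity.
The remaining linear problem is solved first for the ice and then for the ocean, with a quadratic polynomial lifting the interface velocity.
No Dirichlet operator, Dirichlet-to-Neumann operator or functional calculus is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The mathematical study of coupled atmosphere-ocean models goes back to Lions, Temam and Wang \cite{LTW}, who described both fluids by the primitive equations.
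For a single fluid, these equations have global strong solutions by a theorem of Cao and Titi \cite{CT}, and their $\rL^q$-theory is due to Hieber and Kashiwabara \cite{HK} and to Giga, Gries, Hieber, Hussein and Kashiwabara \cite{GGHHK}.
The standard model for sea ice is that of Hibler \cite{Hib}.
Strong solutions to regularized versions of it were constructed by Brandt, Disser, Haller-Dintelmann and Hieber \cite{BDHH} and by Liu, Thomas and Titi \cite{LTT}; see \cite{BM,DGH,KL} for recent developments.

Binz, Brandt and Hieber \cite{BBH} combined the three components in their CIAO-model, which is also treated in Brandt's thesis \cite{Bra}.
In this model, the ice velocity is the Dirichlet datum of the ocean, and the shear stress of the ocean drives the ice.
The proof of well-posedness in \cite{BBH} keeps both effects in the linearized operator.
To handle this operator, the stationary hydrostatic Stokes problem is solved by duality for boundary data in $\rL^q$, a regularity theory for the resulting Dirichlet and Dirichlet-to-Neumann operators is developed, and a bounded $\mathcal H^\infty$-calculus is deduced from the theory of block operator matrices \cite{AH}.
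Global existence then follows from the generalized principle of linearized stability.

In this article, we prove the two main results \cite[Theorems~3.2 and~3.4]{BBH} without these steps.
The argument rests on three observations.
\begin{enumerate}[(i)]
\item The shear stress is a bounded linear map from the space of initial data into $\rL^q$, so it may be counted as part of the nonlinearity.
The linearized ice equation then does not involve the ocean.
\item Once this equation is solved, the ice velocity $\vi$ has one time derivative and two space derivatives in $\rL^p(\rL^q)$, which is all that is asked of the ocean velocity.
Hence the product $\ell(z)\vi$ with a fixed profile $\ell$ is an admissible lifting.
It need not solve any equation.
\item Without forcing, the mean values of the wind, the ice thickness and the ice compactness are conserved.
They determine the limit of the solution in advance.
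After subtracting them, the linearization is exponentially stable, so neither the set of equilibria nor the eigenvalue zero has to be studied.
\end{enumerate}
The only result on differential equations that we quote is maximal regularity for elliptic systems on a torus.
Otherwise we use general facts on function spaces and maximal regularity, all stated in Section~\ref{sec:prelim}.
We do not recover the $\mathcal H^\infty$-calculus of \cite{BBH}, which is of independent interest but is not part of the two theorems.

Several of the ideas have predecessors.
For parabolic equations with dynamic boundary conditions and surface diffusion, Guidetti \cite{Gui} treated the flux as a perturbation and solved on the boundary first, in H\"older spaces.
Linearizations of cascade type are also familiar in fluid-structure interaction, see \cite{HMTT}.
The polynomial $\ell$ appears in \cite[Section~7]{BBH}, where it is applied to smooth data as a first step towards the Dirichlet operator, and the weights in our energy identity are those of \cite[Section~10]{BBH}.
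That the hydrostatic pressure is of lower order is the idea of \cite{GGHHK}.
The ellipticity of Hibler's operator was found in \cite{BDHH}, and the variational form of the stress, by which we verify it, is also known, see e.\,g.\ \cite{DGH}.
The local fixed point argument follows Cl\'ement and Li \cite{CL} and \cite[Chapter~5]{PS}.

Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:main} states the model and the theorems.
Section~\ref{sec:qee} splits the system into a principal part and a remainder.
Maximal regularity of the principal part is shown in Section~\ref{sec:decoupling}, and the theorems are proved in Sections~\ref{sec:local} and~\ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{eq:pq}
\frac1p+\frac1q<\frac12,\qquad\text{that is,}\qquad s:=2-\frac2p>1+\frac2q .
\end{equation}
Horizontal periodicity is expressed by working on $G=\R^2/\Z^2$.
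The subscript $\rH$ marks differential operators on $G$, and $z$ is the vertical variable.

Let $\Omega=G\times I$ with a bounded interval $I=(z_-,z_+)$, and let $\overline v=|I|^{-1}\int_I v\,\mathrm dz$.
The operator $Q=\nH\DeltaH^{-1}\divH$ is a bounded projection of $\rL^q(G)^2$ onto $\nH\rW^{1,q}(G)$.
Hence the hydrostatic Helmholtz projection $\sP v=v-Q\overline v$ is bounded on $\rL^q(\Omega)^2$, has kernel $\nH\rW^{1,q}(G)$, and has range
\[
\Ls(\Omega)=\{v\in\rL^q(\Omega)^2:\divH\overline v=0\}.
\]
It commutes with horizontal derivatives and is symmetric for the $\rL^2$ inner product.

The subscript $\bc$ stands for $v=0$ on all of $\partial\Omega$, or for $\dz v=0$ on all of $\partial\Omega$.
We use the classical identities
\begin{equation}\label{eq:interp}
(\rL^q(G),\rW^{2,q}(G))_{1-1/p,p}=\Bs(G),\qquad
(\rL^q(\Omega),\rW^{2,q}_{\bc}(\Omega))_{1-1/p,p}=\rB^s_{qp,\bc}(\Omega),
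\end{equation}
and the usual embedding and trace theorems, see \cite[Sections~4.3, 4.6 and~4.7]{Tri}.
By \eqref{eq:pq}, we have $\Bs(G)\hra\rC^{1,\nu}(G)$ for some $\nu>0$, and $\Bs(\Omega)\hra\rC(\overline\Omega)$.
For $2/q<\theta<s-1$, first derivatives map $\Bs(\Omega)$ into
$\rH^{\theta,q}(\Omega)\hra\rL^q(I;\rH^{\theta,q}(G))\hra\rL^q(I;\rC(G))$,
and elements of $\rH^{\theta,q}(\Omega)$ have traces in $\rL^q(\partial\Omega)$.
Thus
\begin{equation}\label{eq:emb}
\|v\|_{\rC(\overline\Omega)}+\|\nabla v\|_{\rL^q(I;\rC(G))}+\|\dz v\|_{\rL^q(\partial\Omega)}\le C\|v\|_{\Bs(\Omega)} .
\end{equation}

For densely embedded Banach spaces $E_1\hra E_0$ and $0<T\le\infty$, put
\[
E_\gamma=(E_0,E_1)_{1-1/p,p},\quad \F_T=\rL^p(0,T;E_0),\quad \E_T=\rW^{1,p}(0,T;E_0)\cap\rL^p(0,T;E_1).
\]
Then $E_\gamma$ is the space of initial values of $\E_T$, and $\E_T$ embeds into the bounded continuous $E_\gamma$-valued functions \cite[Section~III.4.10]{Ama}.
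We equip $\E_T$ with the equivalent norm
\[
\|u\|_{\E_T}=\|u\|_{\rW^{1,p}(0,T;E_0)}+\|u\|_{\rL^p(0,T;E_1)}+\sup_{0\le t<T}\|u(t)\|_{E_\gamma}.
\]
An operator $A\in\sL(E_1,E_0)$ has \emph{maximal regularity}, written $A\in\MR(E_1,E_0)$, if for some finite $T>0$ the problem
\begin{equation}\label{eq:lin}
\dt u-Au=f,\qquad u(0)=x,
\end{equation}
with $x=0$ has exactly one solution $u\in\E_T$ for each $f\in\F_T$.
We quote three standard facts.
For the first two see \cite{Dor} and \cite[Section~1]{ACFP}, and for the third \cite[Chapter~6]{PS} or \cite{DS}.
\begin{enumerate}[label=(M\arabic*)]
\item Let $A\in\MR(E_1,E_0)$ and let $T$ be any finite time.
There is $M\ge1$ such that for all $T'\in(0,T]$, $f\in\F_{T'}$ and $x\in E_\gamma$, problem \eqref{eq:lin} has a unique solution $U(f,x)\in\E_{T'}$, and
\[
\|U(f,x)\|_{\E_{T'}}\le M\bigl(\|f\|_{\F_{T'}}+\|x\|_{E_\gamma}\bigr).
\]
(Uniformity in $T'$ follows by extending $f$ by zero.)
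\item Every $A\in\MR(E_1,E_0)$ is closed in $E_0$ and generates an analytic semigroup.
If its spectral bound $\sup\re\sigma(A)$ is negative, then (M1) also holds for $T=\infty$.
\item On a flat torus, let $A=\sum_{k,l}A^{kl}(x)\partial_k\partial_l$ with H\"older continuous real matrices $A^{kl}$.
If $\sum_{k,l}A^{kl}(x)\xi_k\xi_l$ is symmetric and positive definite for all $x$ and all real $\xi\ne0$, then $A\in\MR(\rW^{2,q},\rL^q)$.
\end{enumerate}

\begin{lem}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $A\in\MR(E_1,E_0)$ and $K\in\sL(E_\gamma,E_0)$, then $A+K\in\MR(E_1,E_0)$.
\item $\Delta\in\MR(\rW^{2,q}_{\bc}(\Omega),\rL^q(\Omega))$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $M\|K\|(T')^{1/p}<1$, then $u\mapsto U(f+Ku,0)$ is a contraction on $\E_{T'}$.

(b) Extend the data to the torus $G\times(\R/2|I|\Z)$ by odd reflection in the Dirichlet case and by even reflection in the Neumann case.
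By uniqueness, the solution given by (M3) has the same parity, so it satisfies the boundary condition.
Conversely, every solution on $\Omega$ reflects to a solution on the torus.
\end{proof}

\section{The Coupled System and the Main Results}\label{sec:main}

We recall the model of \cite{BBH}.
Fix $0<\kappa_1<\kappa_2<h_\atm$ and $h_\ocn>0$.
The atmosphere occupies $\Oa=G\times(\kappa_2,h_\atm)$ and the ocean $\Oo=G\times(-h_\ocn,0)$.
They meet the ice at $\Gamma_i=G\times\{\kappa_2\}$ and $\Gamma_o=G\times\{0\}$, both identified with $G$, and $\Gamma_b=G\times\{-h_\ocn\}$ is the sea floor.
For $j\in\{\atm,\ocn\}$, the fluid in $\Omega_j$ has horizontal velocity $v_j$, vertical velocity $w_j$ and pressure $\pi_j$.
The ice has velocity $\vi$, thickness $h$, compactness $a$, mass $m=\rho_\ice h$ and strength $P=p^*h\exp(-c(1-a))$.

For $2\times2$ matrices $X,Y$ with symmetric parts $X^\sym,Y^\sym$, and constants $e>1$, $\delta>0$, let
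\[
b(X,Y)=\frac2{e^2}\,X^\sym:Y^\sym+\Bigl(1-\frac1{e^2}\Bigr)\tr X\,\tr Y,\qquad \Psi(X)=\sqrt{\delta+b(X,X)} .
\]
With $\eps=(\nH\vi)^\sym$, the quantity $\Psi(\eps)=\Psi(\nH\vi)$ is the one called $\triangle_\delta(\eps)$ in \cite{BBH}, and the regularized ice stress is
\[
\sigma_\delta=\frac1{e^2}\frac{P}{\Psi(\eps)}\,\eps+\Bigl(1-\frac1{e^2}\Bigr)\frac{P}{2\Psi(\eps)}\tr(\eps)\,\mathrm I_2-\frac P2\,\mathrm I_2 .
\]
Wind and water act on the ice through
\[
\tau_\atm=\rho_\atm C_\atm\bigl(|\va|R_\atm\va\bigr)\big|_{\Gamma_i},\qquad \tau_\ocn=-\mu_\ocn\,\dz\vo|_{\Gamma_o},
\]
where $R_\atm$ is a rotation matrix.
Given a growth rate $f_1\in\rC^1_b([0,\infty))$, the thermodynamic sources are
\[
\Sh=f_1(h/a)\,a+(1-a)f_1(0),\qquad \Sa=\frac{\max\{f_1(0),0\}}{\kappa_1}(1-a)+\frac a{2h}\min\{\Sh,0\}.
\]
The system reads
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\dt v_j-\Delta v_j+(v_j\cdot\nH)v_j+w_j\dz v_j+\nH\pi_j&=f_j&&\text{in }\Omega_j,\\
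\dz\pi_j=0,\qquad\divH v_j+\dz w_j&=0&&\text{in }\Omega_j,\\
\dt\vi+(\vi\cdot\nH)\vi-\tfrac1m\bigl(\divH\sigma_\delta+\tau_\atm+\tau_\ocn\bigr)&=-g\nH H&&\text{in }G,\\
\dt h-d_{\mathrm h}\DeltaH h+\divH(h\vi)&=\Sh&&\text{in }G,\\
\dt a-d_{\mathrm a}\DeltaH a+\divH(a\vi)&=\Sa&&\text{in }G,\\
w_j&=0&&\text{on }\partial\Omega_j,
\end{aligned}
\right.
\end{equation}
together with the boundary and coupling conditions
\begin{equation}\label{eq:bc}
\dz\va=0\ \text{ on }\partial\Oa,\qquad\vo=0\ \text{ on }\Gamma_b,\qquad\vo=\vi\ \text{ on }\Gamma_o .
\end{equation}
The forces $f_j$ and the sea surface height $H$ are given, and $\rho_\ice$, $\rho_\atm$, $C_\atm$, $\mu_\ocn$, $p^*$, $c$, $g$, $d_{\mathrm h}$, $d_{\mathrm a}$ are positive constants.

For the unknown $u=(\va,\vo,\vi,h,a)$ we use the spaces
\begin{align*}
\sX_0&=\Ls(\Oa)\times\Ls(\Oo)\times\rL^q(G)^4,\\
\sX_1&=\{u\in\sX_0:\text{all components lie in $\rW^{2,q}$, and \eqref{eq:bc} holds}\},
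\end{align*}
and $\sX_\gamma=(\sX_0,\sX_1)_{1-1/p,p}$, with norms $\|\cdot\|_0$, $\|\cdot\|_1$ and $\|\cdot\|_\gamma$.
In Section~\ref{ssec:coupled} we check that these are the spaces of \cite{BBH} and that
\begin{equation}\label{eq:trace}
\sX_\gamma=\{u\in\sX_0:\text{all components lie in $\rB^{2-2/p}_{qp}$, and \eqref{eq:bc} holds}\}.
\end{equation}
The set
\[
V=\{u\in\sX_\gamma:\kappa_1<h<\kappa_2\text{ and }0<a<1\text{ on }G\}
\]
is open in $\sX_\gamma$.
A \emph{strong solution} on $[0,T']$ is a $V$-valued function
\[
u\in\E_{T'}=\rW^{1,p}(0,T';\sX_0)\cap\rL^p(0,T';\sX_1)
\]
which satisfies \eqref{eq:system} for suitable $w_j$ and $\pi_j$.

\begin{asu}\label{asu}
Let $u_0\in V$ and $T\in(0,\infty)$.
Let $f_j\in\rL^p(0,T;\rL^q(\Omega_j)^2)$ for $j\in\{\atm,\ocn\}$, and let $\nH H\in\rL^p(0,T;\rL^q(G)^2)$.
\end{asu}

The first theorem is \cite[Theorem~3.2]{BBH}, together with the Lipschitz dependence on the data.

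\begin{thm}\label{thm:local}
Under \eqref{eq:pq} and Assumption~\ref{asu}, there are $T'\in(0,T]$ and $r,C>0$ with the following properties.
The ball $\overline B_{\sX_\gamma}(u_0,r)$ lies in $V$.
Each $u_1$ in this ball is the initial value of exactly one strong solution $u(\cdot,u_1)\in\E_{T'}$ of \eqref{eq:system}, \eqref{eq:bc}.
For $u_1,u_2$ in this ball,
\[
\|u(\cdot,u_1)-u(\cdot,u_2)\|_{\E_{T'}}\le C\|u_1-u_2\|_\gamma .
\]
\end{thm}

The second is \cite[Theorem~3.4]{BBH}, with the limit made explicit.
We write $\langle\cdot\rangle$ for the mean value of a function over its domain, and put
\[
\Pi u=(\langle\va\rangle,0,0,\langle h\rangle,\langle a\rangle).
\]

\begin{thm}\label{thm:global}
Assume \eqref{eq:pq}, and consider \eqref{eq:system}, \eqref{eq:bc} with $f_\atm$, $f_\ocn$, $\nH H$, $\tau_\atm$, $\Sh$ and $\Sa$ replaced by zero.
Let $u_*=(0,0,0,h_*,a_*)$ with constants $h_*\in(\kappa_1,\kappa_2)$ and $a_*\in(0,1)$.
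There are $r,C,\omega>0$ such that for $u_0\in\sX_\gamma$ with $\|u_0-u_*\|_\gamma<r$, the strong solution $u$ starting from $u_0$ exists on $[0,\infty)$, the state $u_\infty=\Pi u_0$ is an equilibrium, and
\[
\|u_\infty-u_*\|_\gamma+\mre^{\omega t}\|u(t)-u_\infty\|_\gamma\le C\|u_0-u_*\|_\gamma,\qquad t\ge0 .
\]
In particular, $u_*$ is stable in $\sX_\gamma$.
\end{thm}

\section{Formulation as a Quasilinear Evolution Equation}\label{sec:qee}

\subsection{Principal part and remainder}

In either layer $G\times(z_-,z_+)$, the incompressibility condition and the boundary condition for $w$ together are equivalent to
\[
w=w(v):=-\int_{z_-}^z\divH v\,\mathrm dz'\qquad\text{and}\qquad\divH\overline v=0 .
\]
Since $\ker\sP=\nH\rW^{1,q}(G)$, the momentum equation then holds for some pressure independent of $z$ if and only if
\[
\dt v=\sP\Delta v-N(v,v)+\sP f,\qquad\text{where}\quad N(v,\tilde v)=\sP\bigl((v\cdot\nH)\tilde v+w(v)\dz\tilde v\bigr).
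\]

For the ice, the gradient of $\Psi$ is given by $\Psi'(X):Y=b(X,Y)/\Psi(X)$, so that $\sigma_\delta=\frac P2\bigl(\Psi'(\nH\vi)-\mathrm I_2\bigr)$.
With the convention $(\nH v)_{ik}=\partial_kv_i$, the chain rule gives
\[
\frac1m\divH\sigma_\delta=\AH(u)\vi+\frac1{2m}\bigl(\Psi'(\nH\vi)-\mathrm I_2\bigr)\nH P,
\]
where
\[
(\AH(u)v)_i=\frac P{2m}\sum_{j,k,l=1}^2\frac{\partial^2\Psi}{\partial X_{ik}\partial X_{jl}}(\nH\vi)\,\partial_k\partial_lv_j .
\]
We keep only the terms of second order in the operator.
For $u\in V$, let
\[
\sA(u)=\diag\bigl(\sP\Delta,\ \sP\Delta,\ \AH(u),\ d_{\mathrm h}\DeltaH,\ d_{\mathrm a}\DeltaH\bigr)\colon\sX_1\to\sX_0
\]
and
\[
\sF(u)=\begin{pmatrix}
-N(\va,\va)\\
-N(\vo,\vo)\\
-(\vi\cdot\nH)\vi+\frac1{2m}\bigl(\Psi'(\nH\vi)-\mathrm I_2\bigr)\nH P+\frac1m(\tau_\atm+\tau_\ocn)\\
\Sh-\divH(h\vi)\\
\Sa-\divH(a\vi)
\end{pmatrix}.
\]
With $f=(\sP f_\atm,\sP f_\ocn,-g\nH H,0,0)\in\F_T$, the strong solutions are exactly the $V$-valued solutions $u\in\E_{T'}$ of
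\begin{equation}\label{eq:qee}
\dt u=\sA(u)u+\sF(u)+f .
\end{equation}

\subsection{Lipschitz estimates}

\begin{lem}\label{lem:lip}
The map $\sA\colon V\to\sL(\sX_1,\sX_0)$ is smooth, and $\sF\colon V\to\sX_0$ is locally Lipschitz.
If $\tau_\atm$, $\Sh$ and $\Sa$ are omitted, then $\sF$ is smooth.
\end{lem}

\begin{proof}
By interpolation, each component map is bounded from $\sX_\gamma$ into $\Bs$.
There are three kinds of terms.

\emph{Pointwise terms.}
The linear map $Ju=(\vi,h,a,\nH\vi,\nH h,\nH a,\va|_{\Gamma_i})$ is bounded from $\sX_\gamma$ into $\rC(G)^{14}$.
If $\phi$ is smooth, or locally Lipschitz, on the open subset of $\R^{14}$ where $h,a>0$, then $u\mapsto\phi\circ Ju$ has the same property as a map $V\to\rC(G)$.
This covers $1/m$, the coefficients of $\AH(u)$, and all terms in the last three rows of $\sF$ except $\tau_\ocn/m$.
The function $\phi$ is locally Lipschitz for $\tau_\atm/m$, $\Sh$ and $\Sa$, and smooth in all other cases.

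\emph{The shear stress.}
By \eqref{eq:emb}, the linear map $u\mapsto\tau_\ocn$ is bounded from $\sX_\gamma$ into $\rL^q(G)^2$.
Hence $u\mapsto\tau_\ocn/m$ is smooth from $V$ into $\rL^q(G)^2$.

\emph{Convection in the fluids.}
Since $\|w(v)\|_{\rL^\infty}\le\|\divH v\|_{\rL^1(I;\rC(G))}$, estimate \eqref{eq:emb} gives
\[
\|N(v,\tilde v)\|_{\rL^q}\le C\bigl(\|v\|_{\rL^\infty}+\|w(v)\|_{\rL^\infty}\bigr)\|\nabla\tilde v\|_{\rL^q}\le C\|v\|_{\Bs}\|\tilde v\|_{\Bs}.
\]
So $N$ is bounded and bilinear, and therefore smooth.
\end{proof}

\section{Maximal Regularity and Decoupling}\label{sec:decoupling}

\subsection{Hibler's operator and the hydrostatic Stokes operator}

The two lemmas of this subsection are known, see \cite{BDHH,BBH} and \cite{GGHHK}.
We include direct proofs.

\begin{lem}\label{lem:ice}
For $u\in V$, the operator $\AH(u)$ satisfies the hypotheses of {\upshape(M3)}.
In particular, $\AH(u)\in\MR(\rW^{2,q}(G)^2,\rL^q(G)^2)$.
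\end{lem}

\begin{proof}
The coefficients are H\"older continuous because $\Bs(G)\hra\rC^{1,\nu}(G)$.
For $\xi\in\R^2$, the matrix in (M3) is that of the symmetric form
$(\zeta,\tilde\zeta)\mapsto\frac P{2m}\Psi''(\nH\vi)[\zeta\otimes\xi,\tilde\zeta\otimes\xi]$.
The Cauchy--Schwarz inequality for the positive semidefinite form $b$ yields
\[
\Psi''(X)[Y,Y]=\frac{(\delta+b(X,X))\,b(Y,Y)-b(X,Y)^2}{\Psi(X)^3}\ge\frac{\delta\,b(Y,Y)}{\Psi(X)^3}.
\]
For $Y=\zeta\otimes\xi$ we have $b(Y,Y)\ge2e^{-2}|Y^\sym|^2\ge e^{-2}|\zeta|^2|\xi|^2$.
As $P/m>0$, the matrix is positive definite for $\xi\neq0$.
\end{proof}

\begin{lem}\label{lem:stokes}
The space $D=\rW^{2,q}_{\bc}(\Omega)^2\cap\Ls(\Omega)$ is dense in $\Ls(\Omega)$, and
\[
(\Ls(\Omega),D)_{1-1/p,p}=\rB^s_{qp,\bc}(\Omega)^2\cap\Ls(\Omega).
\]
Moreover, $\sP\Delta\in\MR(D,\Ls(\Omega))$.
\end{lem}

\begin{proof}
Take $\chi\in\rC_c^\infty(I)$ with $\overline\chi=1$.
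The map $v\mapsto v-\chi Q\overline v$ is a bounded projection of $\rL^q(\Omega)^2$ onto $\Ls(\Omega)$ and of $\rW^{2,q}_{\bc}(\Omega)^2$ onto $D$.
This gives the density.
Since interpolation commutes with such a projection \cite[Section~1.17.1]{Tri}, the formula follows from \eqref{eq:interp}.

By \eqref{eq:emb}, the operator $Kv=|I|^{-1}Q\bigl(\dz v|_{z=z_+}-\dz v|_{z=z_-}\bigr)$ is bounded from $\Bs(\Omega)^2$ into $\rL^q(\Omega)^2$.
On $\rW^{2,q}(\Omega)^2$ it equals $Q\overline{\dz^2v}=(1-\sP)\dz^2v$.
Lemma~\ref{lem:basic} therefore shows that
\[
\Delta-K=\DeltaH+\sP\dz^2\in\MR(\rW^{2,q}_{\bc}(\Omega)^2,\rL^q(\Omega)^2).
\]
This operator coincides with $\sP\Delta$ on $D$.
It remains to see that the solution of $\dt v-\DeltaH v-\sP\dz^2v=f$, $v(0)=0$, takes values in $\Ls(\Omega)$ whenever $f$ does.
Applying $1-\sP$, we find that $Q\overline v$ solves the heat equation on $G$ with zero data.
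Hence $Q\overline v=0$.
\end{proof}

We write $D_\atm$ for the space $D$ on $\Oa$ with Neumann conditions, and $D_\ocn$ for the space $D$ on $\Oo$ with Dirichlet conditions.

\subsection{The coupled operator}\label{ssec:coupled}

The polynomial $\ell(z)=(1+z/h_\ocn)(1+3z/h_\ocn)$ satisfies
\[
\ell(0)=1,\qquad\ell(-h_\ocn)=0,\qquad\int_{-h_\ocn}^0\ell\,\mathrm dz=0 .
\]
By the last property, $\ell v\in\Ls(\Oo)$ for every $v\in\rL^q(G)^2$.
Therefore
\[
\sS u=(\va,\ \vo-\ell\vi,\ \vi,\ h,\ a)
\]
is an automorphism of $\sX_0$.
It is also an automorphism of the corresponding products of $\rW^{2,q}$-spaces and of $\Bs$-spaces.
By the first two properties of $\ell$, it turns the conditions on $\vo$ in \eqref{eq:bc} into homogeneous Dirichlet conditions, so that
\begin{equation}\label{eq:product}
\sS\sX_1=D_\atm\times D_\ocn\times\rW^{2,q}(G)^4 .
\end{equation}
Together with Lemma~\ref{lem:stokes} and \eqref{eq:interp}, this proves \eqref{eq:trace} and the density of $\sX_1$ in $\sX_0$.

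\begin{prop}\label{prop:mr}
For every $u_0\in V$, we have $\sA(u_0)\in\MR(\sX_1,\sX_0)$.
\end{prop}

\begin{proof}
Consider $\dt u-\sA(u_0)u=k$, $u(0)=0$, with $k\in\F_T$.
The equations for $\va$, $\vi$, $h$ and $a$ each involve one unknown only.
By Lemma~\ref{lem:stokes}, Lemma~\ref{lem:ice} and (M3), each has exactly one solution in its maximal regularity class.
By \eqref{eq:product}, it remains to find $\tilde v=\vo-\ell\vi$ in $\rW^{1,p}(0,T;\Ls(\Oo))\cap\rL^p(0,T;D_\ocn)$ such that
\[
\dt\tilde v-\sP\Delta\tilde v=k_\ocn-\ell\,\dt\vi+\sP\bigl(\ell\,\DeltaH\vi+\ell''\vi\bigr),\qquad\tilde v(0)=0 .
\]
The right-hand side is already known and belongs to $\rL^p(0,T;\Ls(\Oo))$.
Lemma~\ref{lem:stokes} provides exactly one such $\tilde v$.
\end{proof}

\begin{rem}
In place of $\vo\in\rW^{2,q}$, the definition of $\sX_1$ in \cite{BBH} asks only that $\sP\Delta\vo\in\Ls(\Oo)$.
This means that $\Delta\vo=k+\nH\pi$ with $k\in\Ls(\Oo)$ and a distribution $\pi$ on $G$; the boundary values of $\vo$ then exist as distributions on $G$.
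As noted in \cite[Section~8]{BBH}, both definitions give the same space.
Here is a direct proof.
After subtracting $\ell\vi\in\rW^{2,q}$, we may assume that the boundary values vanish.
Let $v_n,k_n,\pi_n$ be the mollifications of $\vo,k,\pi$ in the horizontal variables.
Then $v_n$ and $\dz^2v_n=k_n+\nH\pi_n-\DeltaH v_n$ lie in $\rL^q$ together with all their horizontal derivatives.
Hence $v_n\in D_\ocn$ and $\sP\Delta v_n=k_n$.
The operator $\sP\Delta$ with domain $D_\ocn$ is closed by Lemma~\ref{lem:stokes} and (M2).
Thus $\vo\in D_\ocn$, and the graph norm is equivalent to the $\rW^{2,q}$-norm.
\end{rem}

\section{Local Existence and Uniqueness}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:mr}, (M1) applies to $\sA(u_0)$ and provides $U$ and $M$.
The solutions of \eqref{eq:qee} with initial value $u_1$ are the fixed points of
\[
\Phi(u)=U(f+R(u),u_1),\qquad\text{where}\quad R(u)=(\sA(u)-\sA(u_0))u+\sF(u).
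\]
By Lemma~\ref{lem:lip}, there are $L>0$ and $\eta\in(0,1]$ such that $\overline B_{\sX_\gamma}(u_0,2\eta)\subset V$ and such that, on this ball, $\sA$ and $\sF$ are $L$-Lipschitz and $\|\sF\|_0\le L$.
Decreasing $\eta$, we may assume that $10ML\eta\le1$.
Let $\hat u=U(f,u_0)\in\E_T$.
For every sufficiently small $T'\in(0,T]$,
\[
(T')^{1/p}\le\eta^2,\qquad\|\hat u\|_{\rL^p(0,T';\sX_1)}\le\eta,\qquad\sup_{t\le T'}\|\hat u(t)-u_0\|_\gamma\le\eta .
\]
Let $\mathbb B$ be the closed ball in $\E_{T'}$ with center $\hat u$ and radius $\eta$.
Each $u\in\mathbb B$ satisfies $\|u\|_{\rL^p(0,T';\sX_1)}\le2\eta$ and $\|u(t)-u_0\|_\gamma\le2\eta$.
Since
\[
R(u)-R(\tilde u)=(\sA(u)-\sA(u_0))(u-\tilde u)+(\sA(u)-\sA(\tilde u))\tilde u+\sF(u)-\sF(\tilde u),
\]
we obtain for $u,\tilde u\in\mathbb B$ that
\begin{align*}
\|R(u)\|_{\F_{T'}}&\le4L\eta^2+L\eta^2\le\frac{\eta}{2M},\\
\|R(u)-R(\tilde u)\|_{\F_{T'}}&\le(2L\eta+2L\eta+L\eta^2)\|u-\tilde u\|_{\E_{T'}}\le\frac1{2M}\|u-\tilde u\|_{\E_{T'}} .
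\end{align*}
Put $r=\eta/(2M)$ and let $\|u_1-u_0\|_\gamma\le r$.
As $\Phi(u)-\hat u=U(R(u),u_1-u_0)$, the map $\Phi$ sends $\mathbb B$ into itself, and it is a contraction with constant $1/2$.
Its fixed point $u(\cdot,u_1)$ is a strong solution.
Subtracting the fixed point equations for $u_1$ and $u_2$ gives the Lipschitz estimate with $C=2M$.

For uniqueness, let $u,\tilde u\in\E_{T'}$ be any two strong solutions with the same initial value.
Let $[0,t_0]$ be the largest initial interval on which they agree, and suppose that $t_0<T'$.
Repeat the construction from time $t_0$, with $u(t_0)\in V$ in place of both $u_0$ and $u_1$.
The differences $u-\hat u$ and $\tilde u-\hat u$ vanish at $t_0$, so their $\E$-norms tend to zero with the length of the time interval, while $\eta$ stays fixed.
On a short interval, $u$ and $\tilde u$ are thus fixed points of $\Phi$ in $\mathbb B$.
Hence they agree beyond $t_0$, a contradiction.
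\end{proof}

\section{Global Existence near Constant Equilibria}\label{sec:global}

We now work in the setting of Theorem~\ref{thm:global}, so $f=0$ and $\sF$ is smooth.
The map $\Pi$ is a projection, it is bounded from $\sX_0$ into $\sX_1$, and $\Pi V\subset V$.
For $u\in V$,
\begin{equation}\label{eq:cons}
\sA(u)\Pi=0,\qquad\sF(\Pi u)=0,\qquad\Pi\sA(u)=0,\qquad\Pi\sF(u)=0 .
\end{equation}
The first two identities hold because every term contains a derivative.
They show that $\Pi u$ is an equilibrium.
For the last two, note that the rows for $h$ and $a$ are divergences on $G$, and that $\sP$ preserves mean values.
Moreover, $\langle\Delta\va\rangle=0$ by the Neumann condition, and $\langle N(\va,\va)\rangle=0$ because $(\va,w(\va))$ is divergence free and tangent to $\partial\Oa$.

Let $\sX_j^\circ=\sX_j\cap\ker\Pi$ for $j\in\{0,1,\gamma\}$.
Since $1-\Pi$ is a bounded projection on $\sX_0$ and $\sX_1$, the space $\sX_1^\circ$ is dense in $\sX_0^\circ$, and $\sX_\gamma^\circ$ is the trace space of this pair.
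The operator $\Lambda=\sA(u_*)+\sF'(u_*)$ lies in $\MR(\sX_1,\sX_0)$ by Proposition~\ref{prop:mr} and Lemma~\ref{lem:basic}(a).
By \eqref{eq:cons} we have $\Pi\Lambda=0$, so solutions of the linear problem with data in $\ker\Pi$ remain in $\ker\Pi$.
Hence the restriction $\Lambda^\circ$ of $\Lambda$ to $\sX_1^\circ$ lies in $\MR(\sX_1^\circ,\sX_0^\circ)$.

\begin{lem}\label{lem:spec}
The spectral bound of $\Lambda^\circ$ is negative.
\end{lem}

\begin{proof}
By (M2), $\Lambda^\circ$ generates an analytic semigroup, and $\sX_1^\circ\hra\sX_0^\circ$ is compact.
The spectrum therefore consists of eigenvalues, and only finitely many of them have real part at least $-1$.
It suffices to show that $\Lambda u=\lambda u$, with $\re\lambda\ge0$ and $u$ in the complexification of $\sX_1^\circ$, forces $u=0$.

Let $m_*$ and $P_*$ be the values of $m$ and $P$ at $u_*$, and put $\alpha=P_*/(2h_*^2)$ and $\beta=cP_*/(2a_*)$.
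Since $\Psi'(0)=0$, $\partial_hP=P/h$ and $\partial_aP=cP$, we have
\[
\Lambda u=\begin{pmatrix}
\sP\Delta\va\\
\sP\Delta\vo\\
\AH(u_*)\vi-\frac1{m_*}\bigl(\mu_\ocn\dz\vo|_{\Gamma_o}+\alpha h_*\nH h+\beta a_*\nH a\bigr)\\
d_{\mathrm h}\DeltaH h-h_*\divH\vi\\
d_{\mathrm a}\DeltaH a-a_*\divH\vi
\end{pmatrix}.
\]
As $q>2$, we may take the real part of the $\rL^2$ inner product with $u^\sharp=(\va,\mu_\ocn\vo,m_*\vi,\alpha h,\beta a)$ and integrate by parts.
Because $\vo=\vi$ on $\Gamma_o$, the boundary term from the second row cancels the shear stress in the third.
The gradients in the third row cancel the divergences in the last two.
What remains is
\begin{align*}
0\le\re\lambda\,(u,u^\sharp)_{\rL^2}={}&m_*\re(\AH(u_*)\vi,\vi)_{\rL^2}-\|\nabla\va\|_{\rL^2}^2-\mu_\ocn\|\nabla\vo\|_{\rL^2}^2\\
&-\alpha d_{\mathrm h}\|\nH h\|_{\rL^2}^2-\beta d_{\mathrm a}\|\nH a\|_{\rL^2}^2 .
\end{align*}
The operator $\AH(u_*)$ has constant coefficients, so the first term on the right is nonpositive by Lemma~\ref{lem:ice} and Parseval's identity.
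Hence $\va$, $\vo$, $h$ and $a$ are constant.
Now $\Pi u=0$ gives $\va=0$ and $h=a=0$, while \eqref{eq:bc} gives first $\vo=0$ and then $\vi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Lemma~\ref{lem:spec}, there is $\omega>0$ such that $\Lambda^\circ+\omega$ has negative spectral bound.
Let $\E^\omega$ be the space of functions $y$ with values in $\ker\Pi$ and finite norm $\|y\|_{\E^\omega}=\|\mre^{\omega t}y\|_{\E_\infty}$.
By (M2), applied to $\Lambda^\circ+\omega$, the solution $U(k,y_0)$ of $\dt y-\Lambda^\circ y=k$, $y(0)=y_0$, satisfies
\[
\|U(k,y_0)\|_{\E^\omega}\le M\bigl(\|\mre^{\omega t}k\|_{\F_\infty}+\|y_0\|_\gamma\bigr)
\]
for data in $\ker\Pi$.
Put $u_\infty=\Pi u_0$ and $y_0=u_0-u_\infty\in\sX_\gamma^\circ$.
Since $\Pi u_*=u_*$,
\begin{equation}\label{eq:data}
\|u_\infty-u_*\|_\gamma+\|y_0\|_\gamma\le C\|u_0-u_*\|_\gamma .
\end{equation}
By \eqref{eq:cons}, the function $u=u_\infty+y$ solves \eqref{eq:qee} with $u(0)=u_0$ if $y=U(R(y),y_0)$, where now
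\[
R(y)=\bigl(\sA(u_\infty+y)-\sA(u_*)\bigr)y+\sF(u_\infty+y)-\sF'(u_*)y .
\]
Also by \eqref{eq:cons}, $R(0)=0$ and $\Pi R(y)=0$.

The maps $\sA$ and $\sF'$ are Lipschitz near $u_*$.
Hence there is $L>0$ such that, for all small $\eta>0$ and all $y,\tilde y\in\sX_1$,
\[
\|R(y)-R(\tilde y)\|_0\le L\eta\|y-\tilde y\|_1+L\|\tilde y\|_1\|y-\tilde y\|_\gamma
\]
whenever $\|u_\infty-u_*\|_\gamma$, $\|y\|_\gamma$ and $\|\tilde y\|_\gamma$ are at most $\eta$.
Fix such an $\eta$ with $4ML\eta\le1$ and $\overline B_{\sX_\gamma}(u_*,2\eta)\subset V$.
By \eqref{eq:data}, we can choose $r$ so small that $\|u_\infty-u_*\|_\gamma\le\eta$ and $2M\|y_0\|_\gamma\le\eta$.
For $y,\tilde y$ in the closed ball of radius $\eta$ about $0$ in $\E^\omega$, we then get
\[
\|\mre^{\omega t}(R(y)-R(\tilde y))\|_{\F_\infty}\le2L\eta\|y-\tilde y\|_{\E^\omega}\le\frac1{2M}\|y-\tilde y\|_{\E^\omega}.
\]
Thus $y\mapsto U(R(y),y_0)$ maps this ball into itself and is a contraction with constant $1/2$.
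Its fixed point satisfies
\[
\sup_{t\ge0}\mre^{\omega t}\|y(t)\|_\gamma\le\|y\|_{\E^\omega}\le2M\|y_0\|_\gamma .
\]
So $u=u_\infty+y$ is a global strong solution, unique by the argument of Section~\ref{sec:local}, and \eqref{eq:data} gives the asserted estimate.
\end{proof}

\end{document}
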